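# Complete and optimally sensitive histograms for comparing Monte Carlo generators of particle decays

Claude

*Autonomous unpublished manuscript*

## Abstract

MC-TESTER compares two generators through one-dimensional histograms of all invariant masses of the decay products. The number of histograms grows exponentially with the multiplicity $n$, and generators with disjoint outputs can produce identical ones.

We keep the two-step scheme and replace the observables. The new histograms are Lorentz invariant, sensitive to parity and stable under soft-photon emission, and they separate any two different decay distributions. If two $n$-body distributions are at transport distance $\varepsilon$, then with high probability one of $O(\log(n/\varepsilon))$ histograms differs by at least $c_n\varepsilon^{(d+1)/2}$, where $d=3n-7$.

No set of stable observables fixed in advance has a better exponent, even if it contains $e^{1/\varepsilon}$ of them. The exponent improves on the sharp values for linear projections, which are $d$ for the average direction and $(d+2)/2$ for the best one. The results are analytic, and no program was written or run.

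## METHOD UPDATE SUMMARY

**Nature of the physical problem:** Two generators are run separately. Their predictions for a decay channel must be compared using stored histograms.

**Method of solution:** Each decay is rotated to a frame drawn from its own momenta and rounded at random to a lattice. One lattice coordinate gives the bin. A random sign attached to the whole lattice cell then shifts the bin by zero or one.

**Restrictions on the complexity of the problem:** The parent mass is fixed and events are unweighted. The multiplicity is not limited.

**Cost:** $O(n\log n)$ operations and one sign evaluation per event and histogram.

**New features:** Completeness, optimal worst-case sensitivity, sensitivity to parity and polarization, and a finite-sample confidence bound.

## 1 Introduction

Agreement between two Monte Carlo programs is useful evidence only if one knows which disagreements the comparison would have found. For decays, an established tool is MC-TESTER, documented by Davidson, Golonka, Przedziński and Wąs [1] as an update of ref. [2]. A generation step fills $2^n-n-1$ mass histograms per channel, and an analysis step compares two such outputs in a booklet. Ref. [1] lists among its limitations blindness to some parity effects, neglect of polarization and the restriction $n\le7$. It gives no guarantee of detection.

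Complete invariants of single events have since been studied [3, 4], but histogramming such invariants one by one loses their correlations. Generator validation now also uses random linear projections [5], whose guarantees are known exactly. Consider two distributions on a ball in $\mathbb R^d$, $d\ge2$, at Wasserstein-1 distance $\varepsilon$. The smallest possible Wasserstein-1 distance between their one-dimensional images has the following order.

| Observables | Worst-case signal | $d=2$ | $d=5$ |
|---|---|---|---|
| Linear, averaged over directions [6, 9] | $\varepsilon^{d}$ | $\varepsilon^2$ | $\varepsilon^5$ |
| Linear, best direction for the given pair [7, 8, 9] | $\varepsilon^{(d+2)/2}$ | $\varepsilon^2$ | $\varepsilon^{7/2}$ |
| This paper, $O(\log(1/\varepsilon))$ observables drawn in advance | $\varepsilon^{(d+1)/2}$ | $\varepsilon^{3/2}$ | $\varepsilon^{3}$ |

The last two columns correspond to three- and four-body decays. A Lipschitz observable optimized for the given pair recovers the full distance [10]. However, it depends on both generators and so is unavailable at the generation step. To our knowledge, the best sensitivity of observables fixed in advance had not been determined.

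Several ingredients are borrowed. Transport distances between events come from ref. [11], weighted frames from ref. [12], multiscale bounds on transport from refs. [9, 13], and sketches with random signs from ref. [14]. Our contribution is the histogram construction with its matching upper and lower bounds. It rests on a frame estimate uniform in $n$ and on a count of lattice cells that uses all conservation laws.

The material is arranged as follows:

- Section 2 describes the generation step.
- Section 3 describes the analysis step and states the results.
- Section 4 proves the guarantee.
- Section 5 gives benchmarks for correlations, parity, polarization and soft photons.
- Section 6 lists the remaining limitations.
- Appendix A proves optimality. Appendix B gives the version on $\mathbb R^d$ used in the table.

## 2 Generation step (update for ref. [1])

### 2.1 Decays and their distance

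A *channel* is a fixed list of products other than photons, together with any finite number of photons. Branching ratios are compared as in ref. [1], so we work within one channel.

Let $p_a$ be the three-momenta in the rest frame of the parent, and put $u_a=p_a/\sum_b|p_b|$. Then

$$\sum_a u_a=0,\qquad \sum_a|u_a|=1,\qquad |u_a|\le\tfrac12 . \tag{1}$$

The total energy increases strictly when all momenta are scaled up, so $u$ and the masses determine $p$. With $n\ge3$ products, the decays modulo rotations form a space of dimension $d=3n-7$.

Write $\|u-v\|=\sum_a|u_a-v_a|$ and

$$\rho(u,v)=\min_{R,\pi}\|u-R\pi v\|\le 2 .$$

Here $R\in SO(3)$, $\pi$ permutes identical particles, and photons of zero momentum may be appended to either list. Decays at distance zero are identified. A decay and its mirror image are in general distinct.

Two generators define probability distributions $P$ and $Q$ of decays. Their transport distance is

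$$W(P,Q)=\sup\Big\{\int f\,d(P-Q):\ |f(u)-f(v)|\le\rho(u,v)\Big\}.$$

It vanishes only for $P=Q$. It is at most the mean of $\rho$ in any pairing of the events of the two generators.

### 2.2 Filling a histogram

A histogram has a *level* $k\ge1$, with spacing $h=h_k=2^{-k}$. Each decay is processed as follows, with fresh random numbers in steps 1 and 2.

1. **Frame.** Draw a particle $i$ with probability $|u_i|$ and rotate it onto the positive $z$ axis. Draw $j$ with probability proportional to its transverse momentum $|u_j^\perp|$. Rotate about $z$ until $j$ has $y=0$ and $x>0$. If all transverse momenta vanish, omit this second draw. Call the rotated list $Z$.
2. **Rounding.** For each particle $a$ and component $c$, put $\xi_{a,c}=\lfloor Z_{a,c}/h+U_{a,c}\rfloor$. The $U_{a,c}$ are independent and uniform on $[0,1)$.
3. **Cell.** Drop the vectors $\xi_a=0$ and sort the others within each particle type. This list is the *cell*, also denoted by $\xi$. Its *slab* is $s(\xi)=\max(0,\max_a\xi_{a,x})$.
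4. **Bin.** Fill bin number $b$, which represents the value $\varphi$:

$$b=s(\xi)+\frac{1+\sigma(\xi)}2,\qquad \varphi=\frac{hb}{24}. \tag{2}$$

The signs $\sigma(\xi)=\pm1$ are unbiased and four-wise independent. They are drawn once per histogram and shared by both runs. No table is needed: for each length of the encoded cell, one bit of a random cubic polynomial over a large enough binary field suffices [15].

By (1), the histogram has $2^{k-1}+2$ bins and $0\le\varphi\le1/24$. The same procedure serves every multiplicity. Outputs of parallel runs are merged by adding bin contents.

## 3 Analysis (update for ref. [1])

### 3.1 A shape difference parameter

Let $F_P$ and $F_Q$ be the cumulative distributions of an observable $\varphi$. We measure their difference by

$$D(\varphi)=\int|F_P(t)-F_Q(t)|\,dt ,$$

which is the transport distance on the line.

An observable may use random numbers. We call it *stable* if it has two properties:

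- Its values lie in a fixed interval of length 2.
- For all $u,v$, its outcomes can be coupled so that $\mathbb E|\varphi(u)-\varphi(v)|\le\rho(u,v)$.

Every 1-Lipschitz function of the decay is stable. If $\varphi$ is stable and $g$ is 1-Lipschitz on the line, then $u\mapsto\mathbb E\,g(\varphi(u))$ is 1-Lipschitz. Hence

$$D(\varphi)\le W(P,Q). \tag{3}$$

A *booklet* is a list of stable observables chosen, possibly at random, without knowledge of $P$ and $Q$.

### 3.2 Guaranteed sensitivity

**Theorem 1.**

(a) The observables (2) are stable. In particular, their distributions are invariant under proper orthochronous Lorentz transformations and under relabelling of identical particles.

(b) Let $P\ne Q$, with no bound on the multiplicity. At every sufficiently high level, $D>0$ with probability at least $1/12$ over the signs.

(c) Let $P$ and $Q$ have at most $n\ge3$ products, and let $0<\varepsilon\le2$ and $0<\beta<1$. Take $J=\lceil12\ln(1/\beta)\rceil$ histograms with independent signs at each level $k\le K=\lceil\log_2(2\sqrt3\,n/\varepsilon)\rceil$. If $W(P,Q)\ge\varepsilon$, then with probability at least $1-\beta$,

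$$\max D\ \ge\ \delta:=10^{-4}\,n^{-6}\,\varepsilon\Big(\frac{\varepsilon}{228}\Big)^{(d-1)/2},\qquad d=3n-7 . \tag{4}$$

**Theorem 2.** Fix a channel that allows $n\ge3$ products. There are constants $C_n,\varepsilon_n>0$ with the following property. For every $\varepsilon\le\varepsilon_n$ and every booklet of $H$ stable observables, there are $n$-body distributions with $W(P,Q)\ge\varepsilon$ and

$$\mathbb E\max D\le C_n\Big(\varepsilon^{(d+1)/2}+\varepsilon^{(d+2)/2}\sqrt{\ln H}\Big).$$

The power of $\varepsilon$ in (4) is therefore optimal among all booklets with $H\le e^{1/\varepsilon}$, without a logarithmic loss.

### 3.3 Finite samples

Suppose that each generator supplies $N$ independent events in the channel. Let $\hat D$ be the value computed from the filled histograms, and put

$$H=KJ,\qquad r=\frac1{12}\sqrt{\frac{\ln(4H/\alpha)}{2N}} .$$

The Dvoretzky–Kiefer–Wolfowitz inequality [16] states that $\Pr(\sup|\hat F-F|>x)\le2e^{-2Nx^2}$. Apply it to all $2H$ cumulative distributions, whose arguments range over $[0,1/24]$. With probability at least $1-\alpha$, every histogram then satisfies $|\hat D-D|\le r$.

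By (3), $\max\hat D-r$ is a lower confidence bound for $W$. If $W\ge\varepsilon$ and $N>\ln(4H/\alpha)/(72\delta^2)$, this bound is positive with probability at least $1-\alpha-\beta$.

If storage allows one to keep the count of every occupied cell, fewer events suffice.

**Theorem 3.** Fix a channel that allows $n\ge3$ products, and consider distributions with at most $n$ products. To distinguish $P=Q$ from $W\ge\varepsilon$ with error probability at most $1/3$, the cell counts need $O_n(\varepsilon^{-\max(2,\,2d/3)})$ events. No test of any kind needs a smaller order as $\varepsilon\to0$.

Theorem 3 carries the known rates for a cube [17, 18] over to decays. Its new element is the dimension $3n-7$, supplied by Lemma 3 below.

## 4 The use of frames, lattices and signs

### 4.1 Stability of the frame

A frame fixed by the hardest particles jumps when two of them exchange rank. The random frame avoids this, even near soft or collinear configurations.

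**Lemma 1.** After optimal relabelling, the framed lists $Z,Z'$ of two decays $u,v$ can be coupled so that $\mathbb E\|Z-Z'\|\le9\rho(u,v)$.

*Proof.* The law of $Z$ is unaffected by a rotation of $u$, so assume $\|u-v\|=\rho$. Let a hat denote a unit vector. The identity $|a-b|^2=(|a|-|b|)^2+|a||b|\,|\hat a-\hat b|^2$ gives

$$\min(|a|,|b|)\,|\hat a-\hat b|\le|a-b| . \tag{5}$$

*First draw.* Let both decays select $i$ with probability $w_i=\min(|u_i|,|v_i|)$. The remaining probability is $\frac12\sum_i\big||u_i|-|v_i|\big|\le\rho/2$. Since $\|Z-Z'\|\le2$ always, this case contributes at most $\rho$.

For a common $i$, apply to $v$ the smallest rotation taking $\hat v_i$ to $\hat u_i$. It moves any unit vector by at most $|\hat u_i-\hat v_i|$. The lists are then at distance $\eta_i\le\rho+|\hat u_i-\hat v_i|$, and (5) gives $\sum_iw_i\eta_i\le2\rho$.

*Second draw.* Both lists now have the same axis. Put $T=\sum_a|u_a^\perp|$ and $T'=\sum_a|v_a^\perp|$, and assume by symmetry that $T\le T'$. If $T=0$, rotations about the axis fix $u$, and $\|Z-Z'\|=\eta_i$. Otherwise, any outcomes $j,j'$ satisfy

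$$\|Z-Z'\|\le\eta_i+T\,|\hat u_j^\perp-\hat v_{j'}^\perp| .$$

Let both decays select $j$ with probability $\min(|u_j^\perp|,|v_j^\perp|)/T'$, which exceeds neither marginal probability. By (5), these outcomes contribute at most $\eta_i$ to the mean of the last term. The remaining probability is at most $\eta_i/T'$, and there the last term is at most $2T'$.

The conditional mean of $\|Z-Z'\|$ is therefore at most $4\eta_i$. The total is at most $\rho+4\cdot2\rho$. ∎

*Proof of Theorem 1(a).* Round both lists with the same numbers $U_{a,c}$. Given $Z$ and $Z'$, we have $\mathbb E|\xi_{a,c}-\xi'_{a,c}|=|Z_{a,c}-Z'_{a,c}|/h$. The signs agree when the rounded lists agree, so

$$|b-b'|\le\sum_a\big(2|\xi_{a,x}-\xi'_{a,x}|+|\xi_{a,y}-\xi'_{a,y}|+|\xi_{a,z}-\xi'_{a,z}|\big).$$

The Cauchy–Schwarz inequality and Lemma 1 give $h\,\mathbb E|b-b'|\le9\sqrt6\,\rho\le24\rho$. ∎

### 4.2 Information kept by the cells

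Let $\Delta_k(\xi)$ be the probability of the level-$k$ cell $\xi$ under $P$, minus its probability under $Q$.

**Lemma 2.** If there are at most $n$ products, then for every $K\ge1$,

$$W(P,Q)\le\sqrt3\,n\Big(h_K+\sum_{k=1}^Kh_k\|\Delta_k\|_1\Big). \tag{6}$$

For unrestricted multiplicity, $P\ne Q$ implies $\Delta_k\neq0$ for all large $k$.

*Proof.* The distance $\rho$ also makes sense for lists that violate (1). Extend a 1-Lipschitz function $f$ to all lists by $\inf_u[f(u)+\rho(\cdot,u)]$. Subtract its value at the zero list and clip the result to $[-1,1]$. The clipping changes nothing on decays, which lie at distance 1 from the zero list.

We have $f(Z)=f(u)$, and $f(h_k\xi)$ depends only on the cell. Put $I_k=\sum_\xi f(h_k\xi)\Delta_k(\xi)$.

Rounding is unbiased, with variance at most $h^2/4$ per component. Hence $\mathbb E\|h\xi-Z\|\le\sqrt3\,nh/2$, and

$$\Big|\int f\,d(P-Q)-I_K\Big|\le\sqrt3\,nh_K .$$

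Rounding to level $k$ and then to level $k-1$ has the same law as rounding directly to level $k-1$. Indeed, in each component both procedures end at the same two lattice points and have the same mean. The second rounding moves each component by at most $h_k$, so

$$|I_k-I_{k-1}|\le\sqrt3\,nh_k\|\Delta_k\|_1 .$$

Finally, $|I_1|\le\|\Delta_1\|_1\le\sqrt3\,nh_1\|\Delta_1\|_1$. Adding these bounds proves (6).

The second rounding maps $\Delta_k$ to $\Delta_{k-1}$. So either $\Delta_k\ne0$ for all large $k$, or all the $\Delta_k$ vanish. For each decay the rounding error tends to zero, and bounded convergence gives $I_k\to\int f\,d(P-Q)$. If all the $\Delta_k$ vanish, then $W=0$. ∎

### 4.3 Counting the cells of a slab

**Lemma 3.** Suppose there are at most $n\ge3$ products, and put $q=d-1=3n-8$. The number of level-$k$ cells that can occur in one slab is at most

$$\Lambda_k=32\,n^8\,(9+10\cdot2^k/q)^q .$$

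*Proof.* Pad each decay to $n$ entries and count the ordered integer lists in slab $t$. Rounding changes each component of $Z/h$ by less than one, keeps zeros, and never reverses a sign.

There is an index $i$, and there are indices $j,l,m$ different from $i$, such that

$$\xi_{i,x}=\xi_{i,y}=0,\quad \xi_{i,z}\ge0,\qquad \xi_{j,y}=0,\qquad \xi_{l,z}\le0,\qquad \xi_{m,x}=t .$$

Here $i$ and $j$ come from the frame; for a collinear decay any $j\ne i$ will do. The index $l$ exists by momentum conservation. The index $m$ can be taken different from $i$ because $\xi_{j,x}\ge0$. There are at most $n^4$ choices of these indices.

Each component of $\sum_a\xi_a$ is an integer of modulus less than $n$, so this sum has fewer than $8n^3$ possible values. Fix the indices and the sum.

Two of the $x$ components and their total are now known, so $n-3$ of them determine the rest. The same holds for the $y$ components. Add the $n-2$ components $\xi_{a,z}$ with $a\ne i,l$. This gives $q$ integers whose moduli sum to at most $\sqrt3\cdot2^k+q$.

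The unit cubes centred at such integer points lie in an $\ell_1$ ball of radius $\sqrt3\cdot2^k+3q/2$. Comparing volumes and using $q!\ge(q/e)^q$, their number is at most

$$\frac{(2\sqrt3\cdot2^k+3q)^q}{q!}\le(9+10\cdot2^k/q)^q .$$

Only $\xi_{i,z}$ remains, with $\xi_{i,z}+\xi_{l,z}$ fixed. Raising $\xi_{i,z}$ by one raises $|\xi_i|$ by one and does not lower $|\xi_l|$. By (1), $\sum_a|\xi_a|$ differs from $2^k$ by less than $\sqrt3\,n$. Hence at most $2\sqrt3\,n+1\le4n$ values are possible. Multiplying the counts proves the lemma. ∎

### 4.4 The effect of the signs

Within a slab, the differences $\Delta_k(\xi)$ may cancel exactly. The random signs prevent this. Let $\Delta_{k,t}$ be the restriction of $\Delta_k$ to slab $t$, and let $D_k$ be the parameter of one level-$k$ histogram.

**Lemma 4.** With probability and expectation taken over the signs,

$$\mathbb ED_k\ge\frac{h_k}{48\sqrt3}\sum_t\|\Delta_{k,t}\|_2,\qquad \Pr\big(D_k\ge\tfrac12\mathbb ED_k\big)\ge\frac1{12}.$$

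*Proof.* The event $b\le t$ consists of all cells in lower slabs and the cells of slab $t$ with negative sign. Thus

$$D_k=\frac{h_k}{24}\sum_t|Y_t|,\qquad Y_t=\mu_t-\frac12\sum_{s(\xi)=t}\sigma(\xi)\Delta_k(\xi),$$

where $\mu_t$ does not depend on the signs. The sums over cells converge absolutely.

Put $v_t=\frac12\|\Delta_{k,t}\|_2$. Four-wise independence gives

$$\mathbb EY_t^2=\mu_t^2+v_t^2,\qquad \mathbb EY_t^4\le\mu_t^4+6\mu_t^2v_t^2+3v_t^4\le3(\mathbb EY_t^2)^2 .$$

By Hölder's inequality,

$$\mathbb E|Y_t|\ge\frac{(\mathbb EY_t^2)^{3/2}}{(\mathbb EY_t^4)^{1/2}}\ge\Big(\frac{\mathbb EY_t^2}3\Big)^{1/2}\ge\frac{v_t}{\sqrt3}. \tag{7}$$

Summing over $t$ proves the first claim.

Minkowski's inequality and (7) give $\mathbb ED_k^2\le3(\mathbb ED_k)^2$. The Paley–Zygmund inequality, $\Pr(X\ge\frac12\mathbb EX)\ge(\mathbb EX)^2/(4\,\mathbb EX^2)$ for $X\ge0$, proves the second. ∎

*Proof of Theorem 1(b) and (c).* Part (b) follows directly from Lemmas 2 and 4.

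For (c), Lemmas 3 and 4 and the Cauchy–Schwarz inequality give

$$h_k\|\Delta_k\|_1\le48\sqrt{3\Lambda_k}\;\mathbb ED_k .$$

The choice of $K$ ensures that $\sqrt3\,nh_K\le\varepsilon/2$ and $2^K<7n/\varepsilon$. Therefore (6) yields

$$\frac\varepsilon2\le144\,n\,\Big(\sum_{k\le K}\sqrt{\Lambda_k}\Big)\max_{k\le K}\mathbb ED_k . \tag{8}$$

Put $A=228/\varepsilon$. Since $q\ge n/3\ge1$ and $\varepsilon\le2$, the number $9+10\cdot2^k/q$ is at most $A$ for $k\le K$. It is also at most $15\cdot2^k$. Hence $\Lambda_k\le32n^8A^{q-1}\cdot15\cdot2^k$.

Summing the geometric series,

$$\sum_{k\le K}\sqrt{15\cdot2^k}\le3.42\sqrt{105\,n/\varepsilon}\le2.4\sqrt{nA},$$

and so $\sum_{k\le K}\sqrt{\Lambda_k}\le14\,n^{9/2}A^{q/2}$. By (8), some level $k\le K$ satisfies

$$\mathbb ED_k\ge\frac{\varepsilon A^{-q/2}}{4032\,n^{11/2}}\ge2\delta .$$

By Lemma 4, all $J$ histograms of that level fall below $\delta$ with probability at most $(11/12)^J\le\beta$. ∎

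## 5 Examples of use: benchmarks beyond invariant masses

### 5.1 Correlations

Suppose that products 1, 2 and 3 have equal masses and that each is the only particle of its type. An example is $\pi^+\pi^-\pi^0$ in the isospin limit. In terms of rest-frame energies, put

$$V=(E_1-E_2)(E_2-E_3)(E_3-E_1).$$

Let $P$ and $Q$ be flat $n$-body phase space conditioned on $V>0$ and on $V<0$, respectively. For $n=3$ this is a maximal sextant asymmetry of the Dalitz plot.

Take any subset of the products. Two of the three particles are either both in it or both outside it. Exchanging their momenta preserves the mass of the subset and the flat measure, and it reverses the sign of $V$.

Thus **every mass histogram is the same for $P$ and $Q$, although no event is common to both**. Both distributions are mirror symmetric, so this blind spot is separate from the parity limitation noted in ref. [1]. Theorem 1 separates them.

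### 5.2 Parity and polarization

A distribution and its mirror image always have the same mass histograms. Our frames use only proper rotations, so Theorem 1 separates the two whenever they differ.

For polarization, suppose that the event record supplies an axis, such as the parent's direction of flight. Use it in place of the first draw, and restrict $R$ in the definition of $\rho$ to rotations about it. The second half of the proof of Lemma 1 gives stability, and Lemmas 2 and 4 are unchanged.

Theorem 1(a) and (b) therefore hold for decays taken together with their axis. Every difference in the angular distributions relative to that axis is visible, including in two-body decays.

### 5.3 Soft photons

Suppose that two programs differ only in their infrared regulators. Suppose also that their events can be paired so that the total change of the scaled momenta, photons included, averages at most $\eta$. By (3), every histogram then has $D\le\eta$. This holds for any number of photons and needs no user-defined threshold.

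Detection also survives soft emission. If $P$ and $Q$ each lie within transport distance $\eta$ of a pair covered by Theorem 1(c), the triangle inequality gives (4) with $\delta-2\eta$ in place of $\delta$.

## 6 Outlook

The construction removes the parity and multiplicity restrictions of ref. [1], admits polarization, and replaces an incomplete test by one with optimal worst-case sensitivity. The following points remain.

1. The constants in (4) are too pessimistic for planning a run. Practical performance has not been measured. At large $n$, Theorem 3 shows that the worst case is expensive for every method.
2. The comparison in Section 1 concerns the worst case. For a particular pair of generators, a well-chosen mass or projection may give a larger signal.
3. Theorem 2 concerns the parameter $D$ of stable observables. Unbinned methods such as the energy test [19] lie outside its scope, although the lower bound of Theorem 3 covers them. Our bound for the histogram test is of order $\varepsilon^{-(d+1)}$ events up to logarithmic factors, which exceeds the bound for full cell counts.
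4. With a polarization axis we prove completeness but no rate. A variable parent mass, weighted events and hard collinear splittings are not treated.

The new histograms complement the mass plots. They establish that two generators differ, while a mass plot is usually easier to interpret in terms of resonances.

## A Appendix: limits on booklets and tests

### A.1 A family of separated decays

Choose an $n$-body decay whose lengths $|u_a|$ are nonzero and distinct, and whose vectors $u_1,u_2$ are not parallel. For nearby decays, rotate $u_1$ onto the positive $z$ axis and $u_2$ into the half-plane $y=0$, $x>0$. Divide all vectors by $|u_1|$.

The two nontrivial components of particle 2 and the components of particles $3,\dots,n-1$ form a vector $\theta\in\mathbb R^d$. It is a smooth, rotation-invariant function of the labelled decay. By (1), it has a smooth inverse on a small cube.

Since the lengths are distinct, decays from this cube at small distance $\rho$ must be matched without relabelling. Hence $\rho$ and $|\theta-\theta'|$ agree up to constant factors on the cube.

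For small $\varepsilon$, a lattice in the cube therefore provides $L\ge c\,\varepsilon^{-d}$ pairs $(u^\nu,v^\nu)$. All $2L$ decays are at mutual distance at least $\varepsilon$, and $\rho(u^\nu,v^\nu)\le C\varepsilon$. The constants depend only on $n$.

### A.2 Proof of Theorem 2

Draw independent unbiased signs $\tau_1,\dots,\tau_L$. If $\tau_\nu=1$, give weight $1/L$ to $u^\nu$ in $P_\tau$ and to $v^\nu$ in $Q_\tau$. If $\tau_\nu=-1$, do the opposite. Taking $f$ to be the distance to the support of $Q_\tau$ shows that $W(P_\tau,Q_\tau)\ge\varepsilon$.

Fix a stable observable. Let $g_\nu$ be the difference of its cumulative distributions at $u^\nu$ and $v^\nu$. Then $|g_\nu|\le1$ and $\int|g_\nu|\le C\varepsilon$, and all $g_\nu$ vanish outside one interval of length 2. Moreover,

$$D=\frac1L\int\Big|\sum_\nu\tau_\nu g_\nu(t)\Big|\,dt .$$

Two applications of the Cauchy–Schwarz inequality, together with $g_\nu^2\le|g_\nu|$, give

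$$\mathbb E_\tau D\le\frac1L\int\Big(\sum_\nu|g_\nu|\Big)^{1/2}dt\le\sqrt{\frac{2C\varepsilon}L}.$$

Changing one sign changes $D$ by at most $2C\varepsilon/L$. The bounded-differences inequality [20] then gives

$$\mathbb E_\tau\, e^{\lambda(D-\mathbb E_\tau D)}\le e^{\lambda^2C^2\varepsilon^2/(2L)} .$$

Sum this over the $H$ observables, apply Jensen's inequality and optimize $\lambda$. The result is

$$\mathbb E_\tau\max D\le\sqrt{\frac{2C\varepsilon}L}+C\varepsilon\sqrt{\frac{2\ln H}L}.$$

Now average over the booklet, which is independent of $\tau$. Some fixed $\tau$ satisfies the same bound for the mean over booklets. Substituting $L\ge c\,\varepsilon^{-d}$ completes the proof. ∎

### A.3 Proof of Theorem 3

We use the following result of ref. [18]. For two unknown distributions on $S$ points, distinguishing equality from $\ell_1$ distance at least $\gamma$, with error probability $1/3$, takes

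$$\Theta\big(\max(S^{2/3}\gamma^{-4/3},\,S^{1/2}\gamma^{-2})\big)$$

samples.

*Upper bound.* By Lemma 3, level $k$ has $O_n(2^{kd})$ cells. Take $K$ as in Theorem 1 and positive weights $\lambda_1,\dots,\lambda_K$ summing to one. If $W\ge\varepsilon$, then (6) gives a level with

$$\|\Delta_k\|_1\ge\gamma_k=\frac{\lambda_k2^k\varepsilon}{2\sqrt3\,n}.$$

Test each level with $\gamma_k\le2$ at error probability $\lambda_k/3$, using a majority vote over $O(\ln(3/\lambda_k))$ repetitions. Reject if any level rejects. All levels may use the same events.

For $n\ge4$ we have $d\ge5$. Put $\ell=K-k$ and $\lambda_k\propto2^{-\ell/8}$. Level $k$ then needs at most a constant times

$$(\ell+1)\Big(\varepsilon^{-2d/3}\,2^{-\ell(2d/3-3/2)}+\varepsilon^{-d/2}\,2^{-\ell(d/2-9/4)}\Big)=O(\varepsilon^{-2d/3})$$

events.

For $n=3$, take $\lambda_k\propto2^{-k/8}$. The requirement is then a constant times

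$$k\big(\varepsilon^{-4/3}2^{k/6}+\varepsilon^{-2}2^{-3k/4}\big)=O(\varepsilon^{-2}).$$

*Lower bound.* Fix a small constant $\gamma$. Section A.1 supplies of order $\varepsilon^{-d}$ decays at mutual distance at least $2\varepsilon/\gamma$. For distributions on them, $\ell_1$ distance at least $\gamma$ implies $W\ge\varepsilon$. Hence order $\varepsilon^{-2d/3}$ events are necessary.

Distributions on two fixed decays, with probabilities differing by a constant times $\varepsilon$, require order $\varepsilon^{-2}$ events. ∎

## B Appendix: ordinary functions on a cube

For a direct comparison with refs. [6–9], we show that the exponent is attained on $\mathbb R^d$ without per-event random numbers.

**Proposition.** Let $d\ge2$, $0<\varepsilon\le1/2$ and $0<\beta\le1/2$. One can draw $O_d(\log(1/\varepsilon)\log(1/\beta))$ 1-Lipschitz functions on $[0,1]^d$ with the following property. For each pair $P,Q$ with Euclidean transport distance $W\ge\varepsilon$,

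$$\max D\ge c_d\,\varepsilon^{(d+1)/2}$$

with probability at least $1-\beta$. The exponent is optimal in the sense of Theorem 2.

*Proof.* For $\xi\in\{0,\dots,2^k\}^d$, let

$$\psi_\xi(z)=\prod_{c=1}^d\max(0,\,1-|2^kz_c-\xi_c|).$$

This is the probability that $z$ is rounded to $\xi$, so $\Delta_k(\xi)=\int\psi_\xi\,d(P-Q)$. For $\kappa\in\{0,1\}^d$ and random signs $\sigma$, define

$$\varphi_{k,\kappa}(z)=z_1+h_k\sum_{\xi\equiv\kappa\ (\mathrm{mod}\ 2)}\sigma(\xi)\,\psi_\xi(z).$$

The terms of the sum are nonzero on disjoint open cubes, so $\varphi_{k,\kappa}$ is $(1+\sqrt d)$-Lipschitz. We divide by this constant at the end.

By disjointness, the difference of the cumulative distributions is $\mu(t)+\sum_{\xi\equiv\kappa}\sigma(\xi)G_\xi(t)$. Here $\mu$ does not depend on the signs, and

$$G_\xi(t)=\frac12\int\big[\mathbf 1(z_1+h_k\psi_\xi\le t)-\mathbf 1(z_1-h_k\psi_\xi\le t)\big]\,d(P-Q).$$

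We have $\int G_\xi\,dt=-h_k\Delta_k(\xi)$. Also $G_\xi(t)=0$ unless $|t-h_k\xi_1|<2h_k$, so at most $\Lambda=2(2^k+1)^{d-1}$ terms are nonzero at any $t$.

Inequality (7) and the Cauchy–Schwarz inequality now give

$$\mathbb ED(\varphi_{k,\kappa})\ge\frac1{\sqrt{3\Lambda}}\sum_{\xi\equiv\kappa}\int|G_\xi|\,dt\ge\frac{h_k}{\sqrt{3\Lambda}}\sum_{\xi\equiv\kappa}|\Delta_k(\xi)| .$$

The proof of (6) applies on the cube, with a constant $C_d$ in place of $\sqrt3\,n$. Summing over $\kappa$ and $k$ gives

$$W\le C_d\,2^{-K}+C_d'\,2^{K(d-1)/2}\max_{k\le K,\ \kappa}\mathbb ED(\varphi_{k,\kappa}).$$

Take the least $K\ge1$ for which the first term is at most $\varepsilon/2$. Then some $(k,\kappa)$ has $\mathbb ED\ge c_d'\,\varepsilon^{(d+1)/2}$.

The Paley–Zygmund step of Lemma 4 holds with an integral over $t$ in place of the sum. Taking $J$ independent copies for each $(k,\kappa)$ proves the bound. Optimality follows from Section A.2 applied to a lattice in the cube. ∎

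## References

1. N. Davidson, P. Golonka, T. Przedziński, Z. Wąs, arXiv:0812.3215.
2. P. Golonka, T. Pierzchała, Z. Wąs, arXiv:hep-ph/0210252.
3. C. G. Lester, W. Haddadin, B. Gripaios, *Lorentz and permutation invariants of particles III: constraining non-standard sources of parity violation* (2020).
4. Y. Sverdlov, E. Rosen, N. Dym, arXiv:2511.11735.
5. S. Grossi, M. Letizia, R. Torre, arXiv:2409.16336.
6. G. Carlier, A. Figalli, Q. Mérigot, Y. Wang, arXiv:2510.16465.
7. S. G. Bobkov, F. Götze, arXiv:2412.10276.
8. J. Niles-Weed, J. Shkrob, arXiv:2608.13374.
9. A. Zighem, arXiv:2612.02888.
10. E. Lopes dos Santos, L. V. Mauri, W. Mio, T. Needham, arXiv:2605.09916; R. Díaz Martín, X. Liu, M. Thorpe, S. Kolouri, arXiv:2609.05700.
11. P. T. Komiske, E. M. Metodiev, J. Thaler, Phys. Rev. Lett. 123 (2019) 041801.
12. S. Pozdnyakov, M. Ceriotti, *Smooth, exact rotational symmetrization for deep learning on point clouds*, NeurIPS 2023; N. Dym, H. Lawrence, J. W. Siegel, *Equivariant frames and the impossibility of continuous canonicalization*, ICML 2024.
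13. M. Charikar, *Similarity estimation techniques from rounding algorithms*, STOC 2002; P. Indyk, N. Thaper, *Fast image retrieval via embeddings* (2003).
14. N. Alon, Y. Matias, M. Szegedy, J. Comput. Syst. Sci. 58 (1999) 137; M. Charikar, K. Chen, M. Farach-Colton, *Finding frequent items in data streams*, ICALP 2002.
15. M. N. Wegman, J. L. Carter, J. Comput. Syst. Sci. 22 (1981) 265.
16. P. Massart, Ann. Probab. 18 (1990) 1269.
17. K. Do Ba, H. L. Nguyen, H. N. Nguyen, R. Rubinfeld, arXiv:0904.0292.
18. S.-O. Chan, I. Diakonikolas, G. Valiant, P. Valiant, arXiv:1308.3946.
19. B. Aslan, G. Zech, Nucl. Instrum. Meth. A 537 (2005) 626.
20. C. McDiarmid, *On the method of bounded differences*, Surveys in Combinatorics (1989) 148.
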